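# Transmission across self-contacting fractal trees: convergence at every angle, with rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achdou and Deheuvels proved Mosco convergence of prefractal transmission problems for self-similar planar trees without self-contact. They also treated one self-contacting tree, after modifying the equation. We prove convergence of the unmodified problems for every branching angle and every ratio up to and including the critical one, and we identify the limiting transmission condition. We also determine the type of convergence. With one exception, the resolvents converge in norm at an exponential rate. For the exceptional tree, norm convergence fails, and the sharp energy error for bounded data is $n^{-1/4}$.

## 1. Setting and results

### 1.1 The trees

Let $0\le\theta<\pi/2$ and $0<r<1/\sqrt2$. Put
$$F_1(x)=(-\beta_1,\beta_2)+r\,\mathrm{Rot}_{\theta}\,x,\qquad F_2(x)=(\beta_1,\beta_2)+r\,\mathrm{Rot}_{-\theta}\,x .$$
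As in [AD], assume $\beta_1>r\cos\theta$, $\beta_2>r\sin\theta$ and $(\beta_1-1)\sin\theta+\beta_2\cos\theta>0$. Let $P_1=(-1,0)$, $P_2=(1,0)$ and $I=[P_1,P_2]$. Let $Y$ be the open convex polygon with vertices $P_1,P_2,F_2P_2,F_2P_1,F_1P_2,F_1P_1$.

For a finite word $\sigma$ in the letters $1,2$, let $F_\sigma$ be the corresponding composition, and write $Y_\sigma=F_\sigma(Y)$, $I_\sigma=F_\sigma(I)$, and so on. The notation $\tau\succeq\sigma$ means that $\tau$ begins with $\sigma$. Inside a word, $2^k$ means $k$ letters $2$.

The $Y_\sigma$ are the *cells*. The three sides of $Y_\sigma$ other than $I_\sigma,I_{\sigma1},I_{\sigma2}$ are its left, right and top *edges*. We also count $I$ as an edge of $Y$.

Let $\Gamma$ be the attractor of $F_1,F_2$ and let $\pi:\{1,2\}^{\mathbb N}\to\Gamma$ be the address map. Let $\nu$ be the uniform Bernoulli measure and put $\mu=\pi_*\nu$. We assume throughout that self-contact takes place only on $\Gamma$:

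> **(H)** No closed cell meets $\Gamma$. Distinct closed cells are disjoint, except that $\overline Y_\sigma\cap\overline Y_{\sigma i}=I_{\sigma i}$.

This is the geometry of [AD], with accidental touching of polygonal parts explicitly excluded. There is a critical ratio $r_\theta^\star$ such that $\Gamma$ is totally disconnected for $r<r^\star_\theta$ and has self-contacts for $r=r^\star_\theta$ [MF]. The appendix checks that (H) is realized for every $\theta$ and every $r\le r_\theta^\star$.

We call $(\theta,r)=(0,\tfrac12)$ the **exceptional case**. All other cases are **regular**, including all critical trees with $\theta>0$.

Let $\Omega$ be the union of the cells and the relatively open segments $I_\sigma$, $\sigma\ne\emptyset$, and put $K=\overline\Omega$. Let $D\supset K$ be a bounded Lipschitz domain and put $E=D\setminus K$. In the exceptional case we assume, as in [AD], that $D$ contains the triangular holes of $K$.

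Let $G$ be the union of all edges, so that $\partial\Omega=G\cup\Gamma$. For $n\ge1$, let $G_n$ be the union of the edges of the cells with $|\sigma|<n$. Let $\mu_n$ be normalized length on $\Gamma^n=\bigcup_{|\sigma|=n}I_\sigma$. The truncated tree $\Omega^n$, made of the cells with $|\sigma|<n$, has boundary $G_n\cup\Gamma^n$.

### 1.2 The problems

Put $\mathcal H=H^1(\Omega\cup E)$. Gradients are taken in $\Omega\cup E$ and set to zero elsewhere. The prefractal spaces
$$X_n=H^1(D\setminus G_n)\subset\mathcal H$$
increase with $n$. Their elements have matching traces on $\Gamma^n$ and may jump across $G_n$.

Write $\langle u\rangle_\sigma$ for the mean of $u$ on $Y_\sigma$. For an address $\omega$, put $\hat u(\omega)=\lim_k\langle u\rangle_{\omega|k}$ when the limit exists. "Quasi-every" (q.e.) means outside a set of zero capacity. "Almost every curve" means outside a family of zero 2-modulus.

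**Definition.** The space $X$ consists of those $u\in\mathcal H$ satisfying two conditions.

* **(T1)** For q.e. $x\in\Gamma$, the limit $\hat u(\omega)$ exists and has the same value $u_\Gamma(x)$ for all addresses $\omega$ of $x$.
* **(T2)** For almost every curve $\gamma$ with $\gamma([0,1))\subset E$ and $\gamma(1)\in\Gamma$, we have $u(\gamma(t))\to u_\Gamma(\gamma(1))$ as $t\to1$.

Thus each component of $E$ is matched to the tree along the part of $\Gamma$ that it reaches, its "canopy".

For $\alpha>0$ and $\beta\ge0$, define
$$a_n(u,v)=\int_D(\nabla u\cdot\nabla v+\beta uv)+\alpha\int uv\,d\mu_n,$$
$$a(u,v)=\int_D(\nabla u\cdot\nabla v+\beta uv)+\alpha\int u_\Gamma v_\Gamma\,d\mu .$$
For $u_0\in H^{1/2}(I)$, let $V_n(u_0)\subset X_n$ and $V(u_0)\subset X$ consist of the functions whose trace on $I$ from $Y$ is $u_0$. Given $f\in L^2(D)$, the problems are
$$u_n\in V_n(u_0),\qquad a_n(u_n,v)=\int_D fv\quad\text{for all }v\in V_n(0),$$
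$$u\in V(u_0),\qquad a(u,v)=\int_D fv\quad\text{for all }v\in V(0).$$
Whenever solutions are discussed in the exceptional case, we assume $\beta>0$. This is needed for well-posedness in the holes. For $u_0=0$ we write $u_n=S_nf$ and $u=Sf$.

### 1.3 Previous results

Achdou and Deheuvels proved Mosco convergence for $r<r_\theta^\star$ [AD, §4.3]. In the exceptional case they proved it for modified forms, in which the conductivity is lowered to $4^{-n}$ in parts of the holes [AD, §5]. They left the case $\theta>0$, $r=r^\star_\theta$ open, including the formulation of the transmission condition. They gave no rates.

The later convergence theories in [HRT, CRT] require Sobolev extension properties, which fail for critical trees. One-sided problems on a critical tree are studied in [SV]. There are approximation results for different models: a metric tree glued to a smooth interface [KNP], and interface networks whose energy penalizes jumps [HKP]. To my knowledge, [AD] remains the best result for the present problem.

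### 1.4 New results

**Theorem 1 (all geometries).** The space $X$ is the closure of $\bigcup_nX_n$ in $\mathcal H$. For every $u_0$, the energies $a_n(v,v)$ on $V_n(u_0)$ Mosco-converge in $L^2(D)$ to $a(v,v)$ on $V(u_0)$, where all energies are extended by $+\infty$. The problems are uniquely solvable, and $u_n\to u$ in $\mathcal H$.

The limit is the one in [AD] in the cases treated there. For $r<r_\theta^\star$ this follows from uniqueness of Mosco limits. For the exceptional case see §5.

**Theorem 2 (regular case).** There are $q<1$ and $c,C>0$, independent of $n$ and of the data, such that
$$c\,2^{-n/2}\Big|\int u_\Gamma\,d\mu\Big|\le\|u_n-u\|_{\mathcal H}\le Cq^n\big(\|f\|_{L^2}+\|u_0\|_{H^{1/2}}\big).$$
Moreover,
$$c\,2^{-n/2}\le\|S_n-S\|_{L^2\to\mathcal H}\le Cq^n.$$
The operator $S$ is compact on $L^2(D)$. The eigenvalues of the two problems satisfy $\sup_k|\lambda_{k,n}^{-1}-\lambda_k^{-1}|\le Cq^n$.

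**Theorem 3 (exceptional case).** For every $n$, $\|S_n-S\|_{L^2\to L^2}=1/\beta$. For bounded data,
$$\|u_n-u\|_{\mathcal H}\le Cn^{-1/4}\big(\|f\|_\infty+\|u_0\|_\infty+\|u_0\|_{H^{1/2}}\big).$$
If $f$ is also continuous, then
$$\liminf_n n^{1/4}\|u_n-u\|_{\mathcal H}\ge c\,\|f-\beta u_\Gamma\|_{L^2(\mu)}.$$
The right side is positive for $f=\beta$, $u_0=1$, so the exponent $1/4$ is sharp.

We do not determine the best $q$ in Theorem 2.

The proofs use no extension operator for $\Omega$. Section 3 combines the detour argument of Jones and Smirnov [JS] with conjugate functions, as used for planar Neumann problems in [DEP]. Section 4 proves a Poincaré inequality uniformly in $n$ by an absorption argument; compare the self-improvement methods of [EG]. The rates then follow by Widman's hole-filling method [W].

## 2. Preliminaries

Put $d=\log2/\log(1/r)\in(0,2)$ and $N_t=\{x:\operatorname{dist}(x,\Gamma)<t\}$. Since the cells are disjoint, a disc of radius comparable to $r^k$ meets boundedly many $K_\sigma$ with $|\sigma|=k$. Hence, for $\rho,\eta\le1$,
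$$\mu(B(x,\rho))\le C\rho^d,\qquad |N_{\eta\rho}\cap B(x,\rho)|\le C\eta^{2-d}\rho^2. \tag{2.1}$$
In particular $|\partial\Omega|=0$, and sets of zero capacity are $\mu$-null.

Fix a large open disc $B\supset K$ with $F_1B\cup F_2B\subset B$. For $g\ge0$ put $g_\sigma=r^{-|\sigma|}\int_{B_\sigma}g$. On $Y_\tau$, the maximal function of $g\mathbf 1_{B_\sigma}$ is at least $cr^{-|\tau|}g_\tau$ whenever $\tau\succeq\sigma$. The maximal theorem therefore gives, as in [B],
$$\sum_{\tau\succeq\sigma}r^{(2-s)|\tau|}g_\tau^s\le C\int_{B_\sigma}g^s\qquad(3/2\le s\le2). \tag{2.2}$$

### Traces

Let $\sigma^-$ be the parent of $\sigma\neq\emptyset$, and put $\delta_\sigma(u)=|\langle u\rangle_\sigma-\langle u\rangle_{\sigma^-}|$. Poincaré's inequality gives
$$\delta_\sigma(u)\le Cr^{-|\sigma|}\int_{Y_\sigma\cup Y_{\sigma^-}}|\nabla u|,\qquad \sum_\sigma\delta_\sigma(u)^2\le C\|\nabla u\|_2^2. \tag{2.3}$$
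The functions $\omega\mapsto\langle u\rangle_{\omega|k}$ thus have increments of $L^2(\nu)$-norm at most $C2^{-k/2}\|\nabla u\|_2$. So $\hat u$ exists $\nu$-a.e. Together with the trace inequality in each cell, this gives
$$\int|\hat u(\omega)-\langle u\rangle_{\omega|n}|^2d\nu+\sum_{|\sigma|=n}\int_{I_\sigma}|u-\langle u\rangle_\sigma|^2d\mu_n\le C2^{-n}\|\nabla u\|_2^2. \tag{2.4}$$
In particular our trace is the one used in [AD].

Extend $a$ to $\mathcal H$ by writing its last term as $\alpha\int\hat u\hat v\,d\nu$. Then $a$ is bounded. Comparing both interface integrals with $2^{-n}\sum_{|\sigma|=n}\langle u\rangle_\sigma\langle v\rangle_\sigma$, we get
$$|a_n(u,v)-a(u,v)|\le C2^{-n/2}\|u\|_{\mathcal H}\|v\|_{\mathcal H}. \tag{2.5}$$

### Curves

Curves are compact, nonconstant and rectifiable. A family has zero modulus if and only if some Borel function $g\ge0$ in $L^2$ has infinite integral on each of its members. Sobolev functions are represented by their Lebesgue values. We use these standard facts [HKST, Chapters 5–7 and 9].

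* A Lebesgue-null set has zero capacity if and only if almost every curve avoids it.
* If a property holds for almost every curve, then for almost every curve it holds for all subcurves.
* An $H^1$ function has Lebesgue points q.e. It is absolutely continuous, and obeys the chain rule, on almost every curve in its domain.
* Convergence in $H^1$ implies q.e. convergence along a subsequence.
* (Fuglede's lemma.) If $g_k\to0$ in $L^2$, then along a subsequence $\int_\gamma|g_k|\to0$ for almost every $\gamma$.

For $u\in\mathcal H$ put
$$\Theta_\gamma(u)=\int_\gamma|\nabla u|\,ds+\sum_{\sigma\ne\emptyset:\ K_\sigma\cap\gamma\neq\emptyset}\delta_\sigma(u).$$

**Lemma 2.1.** For almost every $\gamma$, $\Theta_\gamma(u)<\infty$. If $\nabla v_k\to\nabla u$ in $L^2$, then along a subsequence $\Theta_\gamma(v_k-u)\to0$ for almost every $\gamma$.

*Proof.* Let $g=\sum\delta_\sigma(u)r^{-|\sigma|}\mathbf 1_{B_\sigma}$. By (2.3) and the dual of (2.2) with $s=2$, we have $\|g\|_2\le C\|\nabla u\|_2$. A curve that meets $K_\sigma$ and is not contained in $B_\sigma$ has length at least $cr^{|\sigma|}$ in $B_\sigma$. So, apart from a finite set of terms depending only on $\gamma$, the sum in $\Theta_\gamma(u)$ is at most $C\int_\gamma g$. This proves the first claim. For the second, apply the same bound to $v_k-u$ and use Fuglede's lemma. ∎

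Let $X_\infty$ denote the closure of $\bigcup X_n$ in $\mathcal H$.

**Lemma 2.2.** The space $X$ is closed and contains $X_\infty$. For $u\in X$, property (T2) also holds with $\Omega$ in place of $E$.

*Proof.* A function in $X_n$ is $H^1$ near $\Gamma$. Its cell means converge to its value at each Lebesgue point on $\Gamma$, and it is continuous on almost every curve near $\Gamma$. So $X_n\subset X$.

Let $v_k\in X$ converge to $u$ in $\mathcal H$. Pass to a subsequence that converges q.e. in $E$ and satisfies Lemma 2.1. For almost every $\gamma$ and every address $\omega$ of a point of $\gamma\cap\Gamma$, the limit $\hat u(\omega)$ exists, and
$$|\hat v_k(\omega)-\hat u(\omega)|\le|\langle v_k-u\rangle_\emptyset|+\Theta_\gamma(v_k-u)\to0.$$
Thus almost every curve avoids the set where (T1) fails for $u$, and that set has zero capacity. On almost every curve as in (T2), the terminal limit of $|v_k-u|$ is at most $|v_k-u|(\gamma(0))+\Theta_\gamma(v_k-u)$, which tends to zero. Hence $u\in X$.

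Finally, suppose $\gamma([0,1))\subset\Omega$ and $\gamma(1)\in\Gamma$. By (H), for each $k$ the curve eventually stays in a single $\Omega_\sigma$ with $|\sigma|=k$. This determines an address $\omega$ of $\gamma(1)$. We show that $\lim_{t\to1}u(\gamma(t))=\hat u(\omega)$ for almost every such curve.

Take a smooth $\chi$ equal to $1$ near $I$ and to $0$ near $I_1\cup I_2$. For each $|\sigma|=k$, replace $u$ by $\langle u\rangle_\sigma+(\chi\circ F_\sigma^{-1})(u-\langle u\rangle_\sigma)$ on $Y_\sigma$, and by $\langle u\rangle_\sigma$ on the rest of $\Omega_\sigma$. The resulting function $v_k$ satisfies the claimed identity trivially. By Poincaré's inequality, $\nabla v_k\to\nabla u$ in $L^2$. For large $k$ we have $v_k=u$ on $Y$ and near $\gamma(0)$. Lemma 2.1 now passes the identity to $u$. ∎

## 3. Density of gradients

For $u\in X$, set $u=u_\Gamma$ on $\Gamma$.

**Lemma 3.1.** Let $u\in X$. For almost every injective curve $\gamma:[0,\ell]\to D\setminus G$,
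$$u(\gamma(\ell))-u(\gamma(0))=\int_\gamma\nabla u\cdot dx.$$

*Proof.* Parametrize by arc length. Put $h=u\circ\gamma$, $p=\nabla u(\gamma)\cdot\gamma'$ and $Z=\gamma^{-1}(\Gamma)$. Note that $p=0$ on $Z$. By §2 we may assume that:

* $\Theta_\gamma(u)<\infty$;
* (T1) holds at every point of $\gamma\cap\Gamma$;
* $h$ is absolutely continuous with derivative $p$ on the closure of each component of $[0,\ell]\setminus Z$.

It therefore suffices to treat the case $0,\ell\in Z$.

Fix $n$. Put $s_1=0$ and choose $\sigma_1$ of length $n$ with $\gamma(0)\in\Gamma_{\sigma_1}$. Given $\sigma_i$, let $t_i$ be the last time at which $\gamma$ lies in $\Gamma_{\sigma_i}$. If $t_i<\ell$, put $s_{i+1}=\inf(Z\cap(t_i,\ell])$. The sets $\Gamma_\sigma$, $|\sigma|=n$, are compact and finite in number. So one of them, $\Gamma_{\sigma_{i+1}}$, contains $\gamma(s_{i+1})$ and is visited after time $t_i$. The words $\sigma_i$ are distinct, and the process ends with some $t_i=\ell$.

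Both $\gamma(s_i)$ and $\gamma(t_i)$ have addresses beginning with $\sigma_i$. Telescoping along these addresses gives
$$\sum_i|h(t_i)-h(s_i)|\le2\sum_{|\tau|>n,\ K_\tau\cap\gamma\ne\emptyset}\delta_\tau(u)\longrightarrow0\qquad(n\to\infty).$$
Each nonempty interval $(t_i,s_{i+1})$ is a component of $[0,\ell]\setminus Z$. Therefore
$$h(\ell)-h(0)=\sum_i\int_{t_i}^{s_{i+1}}p+o(1).$$
Since $|\gamma(t_i)-\gamma(s_i)|\le Cr^n$ and $\gamma$ is injective, $\max_i(t_i-s_i)\to0$. So every fixed component of $[0,\ell]\setminus Z$ is one of the intervals $(t_i,s_{i+1})$ for all large $n$. Dominated convergence finishes the proof. ∎

**Proposition 3.2.** For every $u\in X$ there are $v_k\in\bigcup X_n$ with $\nabla v_k\to\nabla u$ in $L^2(D)$.

*Proof.* If $\chi\in C_c^\infty(D)$ equals $1$ near $K$, then $(1-\chi)u\in X_1$. So we may assume that $u$ has compact support in $D$. Extending by zero, we may also assume that $D$ is a disc.

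Let $\Phi\in L^2(D;\mathbb R^2)$ be orthogonal to $\nabla X_n$ for all $n$. We must show that $\int\Phi\cdot\nabla u=0$.

Since $\Phi\perp\nabla H^1(D)$, its extension by zero is divergence free. Thus $\Phi=\nabla^\perp\psi$, with $\psi\in H^1(\mathbb R^2)$ vanishing outside $D$. Now test with functions supported near an interior point of an edge $e$, smooth on one side of $e$ and zero on the other. This shows that the trace of $\psi$ on $e$ has zero tangential derivative. So $\psi$ equals a constant $c_e$ q.e. on $e$.

By [ACMM], the essential boundary of a bounded planar set of finite perimeter is, up to a set of zero length, a countable union of rectifiable Jordan curves. Their lengths add up to the perimeter. Suitably oriented, the curves add up to the oriented boundary.

Apply this to $\{\psi>t\}$, or to its complement when $t<0$, and call the curves $\gamma_{t,j}$. For Borel $g\ge0$, the coarea formula gives
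$$\int g|\nabla\psi|=\int_{\mathbb R}\sum_j\int_{\gamma_{t,j}}g\,ds\,dt,\qquad \int\nabla u\cdot\nabla^\perp\psi=\int_{\mathbb R}\sum_j\int_{\gamma_{t,j}}\nabla u\cdot dx\,dt. \tag{3.1}$$
By the first identity, for a.e. $t$ none of the $\gamma_{t,j}$ belongs to a given family of zero modulus. Hence, for a.e. $t$, each $\gamma_{t,j}$ has the following properties:

* it consists of Lebesgue points of $\psi$, and $\psi$ is continuous along it;
* it avoids all the sets $\{x\in e:\psi(x)\ne c_e\}$;
* its subarcs are not among the curves excluded in Lemma 3.1.

At a Lebesgue point in the essential boundary of $\{\psi>t\}$, the value of $\psi$ is $t$. By continuity, $\psi\equiv t$ on $\gamma_{t,j}$. If $t$ is not one of the countably many numbers $c_e$, the curve therefore avoids $G$. Splitting it into two arcs and using Lemma 3.1, we get $\int_{\gamma_{t,j}}\nabla u\cdot dx=0$. The second identity in (3.1) concludes the proof. ∎

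## 4. A uniform Poincaré inequality in the regular case

### 4.1 Separation

A closed cell in $K_1$ cannot meet the axis $\{x_1=0\}$, since it would then meet its mirror image. By connectedness, $K_1\subset\{x_1\le0\}$, and likewise $K_2\subset\{x_1\ge0\}$. When $\theta=0$, we have $\max_{\Gamma_1}x_1=\beta_1(2r-1)/(1-r)$. So in the regular case, which we assume throughout §4, either $K_1\cap K_2=\emptyset$ or $\theta>0$.

Let $z$ and $z'$ be the fixed points of $F_2$ and $F_1$. Let $R$ be the union of the right edges of the cells $Y_{2^k}$, $k\ge0$. It is a polygonal arc running from $P_2$ towards $z$. Let $R'$ be its mirror image, and put
$$W=(\text{top edge of }Y)\cup R_1\cup R'_2 .$$
Then $G$ is the disjoint union of the *walls* $I\cup R\cup R'$ and $W_\tau$, where $\tau$ ranges over all words. The first wall has *tips* $z,z'$. The wall $W_\tau$ has tips $z_{\tau1},z'_{\tau2}$. The left, right and top edges of the cells $Y_\tau$, $\tau\succeq\sigma$, form the set
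$$G^\sigma=R_\sigma\cup R'_\sigma\cup\bigcup_{\tau\succeq\sigma}W_\tau .$$

**Lemma 4.1.** There is $c>0$ such that:

(a) $\operatorname{dist}(Y_\sigma,Y_\tau)\ge cr^{|\sigma|}$ whenever the two closed cells are disjoint. In particular, $\operatorname{dist}(Y_\sigma,\Gamma)\ge cr^{|\sigma|}$.

(b) $\operatorname{dist}(z_\sigma,Y_\tau)\ge cr^{|\sigma|}$ unless $\tau\succeq\sigma$. In particular, the two tips of each wall are distinct.

*Proof.* If one word is a prefix of the other, rescale and use that $\overline Y$ has positive distance from the four compact sets $K_{ij}$. Otherwise, remove the common prefix, so that the words begin with different letters. If $K_1\cap K_2=\emptyset$, we are done.

Suppose then that $\theta>0$ and $p\in K_1\cap K_2$. It suffices to show that, for $\sigma\ne\emptyset$, both $z_\sigma$ and $Y_\sigma$ have distance at least $cr^{|\sigma|}$ from the axis. Let $O$ be the interior of the convex hull of $K$. For $\sigma\neq\emptyset$, the set $O_\sigma$ misses the axis.

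The points $F_2^k(P_2)$ turn around $z$ in steps of angle $\theta$. So they lie in no half-plane whose boundary contains $z$. Thus $z\in O$, which proves (b). Likewise $z'\in O$.

Next we show that $W\subset O$. Join a point of $Y$ on the axis to $p$ by the polygonal arc through the midpoints of the segments $I_{\omega|k}$, $k\ge1$, where $\omega$ is an address of $p$ beginning with $1$. This arc and its mirror image form a Jordan curve $J\subset\Omega\cup\{p\}$. The axis crosses $J$ exactly once between $I$ and the top edge of $Y$. So one of the connected sets $I$ and $W$ lies inside $J$.

Suppose $I$ does. Then $I_\sigma$ lies inside $J_\sigma$. The chain of ancestors of $Y_\sigma$ connects $I_\sigma$ to $Y$ without meeting $J_\sigma$. So $Y$ lies inside $J_\sigma$ for every nonempty $\sigma$, which is absurd. Hence $W$ lies inside $J$, and $W\subset O$.

Every vertex of a cell either lies on some $W_\tau$ or has the form $F_2^kP_2$ or $F_1^kP_1$. Since $z,z'\in O$, there is $k_0$ such that all closed cells of generation $k_0$ lie in $O$. Rescaling gives the required bound for $|\sigma|>k_0$. The finitely many remaining closed cells miss the axis. ∎

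### 4.2 The jump estimate

On an edge, let $[u]$ denote the trace from $\Omega$ minus the trace from $E$.

**Proposition 4.2.** There are $s\in[3/2,2)$ and $C$ such that, for all $u\in X_\infty$ and all $\sigma$,
$$\int_{G^\sigma}|[u]|\le Cr^{(2-2/s)|\sigma|}\|\nabla u\|_{L^s(B_\sigma)}. \tag{4.1}$$

*Proof.* By Fatou's lemma we may assume $u\in X_n$. Then $[u]=0$ outside finitely many edges. Put $g=|\nabla u|$. Let $j_\sigma$ be the mean of $[u]$ on the right edge of $Y_\sigma$, and set
$$m_\tau=r^{-|\tau|}\int_{W_\tau}|[u]|,\qquad M_\sigma=\sum_{\tau\succeq\sigma}r^{|\tau|-|\sigma|}m_\tau .$$
We use a large integer $L$. Until $L$ and $s$ are fixed, constants $C$ are independent of $n$, $L$ and $s\in[3/2,2]$. Constants $C_L$ may depend on $L$.

*Step 1: moving along a wall.* Let $e$ be an edge of $Y_\sigma$, and let $e'$ be an edge sharing an endpoint with $e$. By Lemma 4.1(a), the arc $e\cup e'$ has a connected polygonal collar in $\Omega$ and another in $E$. These can be chosen from finitely many shapes up to similarity. They lie in $B_\sigma$ if $B$ was chosen large enough. The $L^1$ trace and Poincaré inequalities in the two collars give
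$$\inf_{b\in\mathbb R}\ r^{-|\sigma|}\int_{e\cup e'}|[u]-b|\le Cg_\sigma. \tag{4.2}$$
Chain this estimate along $W_\tau$, starting from the right edge of $Y_{\tau1}$. Since the edge lengths decrease geometrically,
$$m_\tau\le C|j_{\tau1}|+Cg_\tau+C\sum_{i\ge0}r^i(g_{\tau12^i}+g_{\tau21^i}). \tag{4.3}$$

*Step 2: going around a tip.* We have $z=z_2=z_{22}$. So Lemma 4.1(b) shows that $z$ has positive distance from $I\cup R'\cup W\cup K_1$. By the same lemma, for small $c$ the closed disc of radius $cr^{|\sigma|}$ about $z_\sigma$ meets $G$ only in $R_\sigma$ and in the walls $W_\tau$, $\tau\succeq\sigma$. This disc lies in $D$ and misses the initial point of $R_\sigma$.

Take a smooth logarithmic cutoff $\psi$ supported in this disc, with
$$\psi=1\ \text{ on }B(z_\sigma,cr^{|\sigma|+L}),\qquad|\nabla\psi(x)|\le\frac{C}{L|x-z_\sigma|}.$$
For large $L$, we have $\psi=1$ near $K_{\sigma2^i}$ whenever $i>2L$. Green's formula in $\Omega^n$ and in its exterior gives, with $G$ oriented as part of $\partial\Omega$,
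$$\Big|\int_G[u]\,d\psi\Big|=\Big|\int_D\nabla u\cdot\nabla^\perp\psi\Big|\le C_Lg_\sigma .$$
We have $\int_{R_\sigma}d\psi=1$. Applying (4.2) to the first $2L+1$ edges of $R_\sigma$, and using $g_{\sigma2^i}\le r^{-i}g_\sigma$, we obtain
$$\Big|\int_{R_\sigma}[u]\,d\psi-j_\sigma\Big|\le C_Lg_\sigma.$$
For $\tau\succeq\sigma$, let $i$ be maximal with $\tau\succeq\sigma2^i$. Then $W_\tau\subset F_{\sigma2^i}(W\cup K_1)$. So on $W_\tau$ we have $|\nabla\psi|\le CL^{-1}r^{-|\sigma|-i}$, and $\nabla\psi=0$ if $i>2L$. Altogether,
$$|j_\sigma|\le C_Lg_\sigma+\frac CL\sum_{i=0}^{2L}M_{\sigma2^i}. \tag{4.4}$$

*Step 3: absorption.* Fix $\sigma$. For families indexed by $\tau\succeq\sigma$, put
$$\|x\|_*^s=\sum_{\tau\succeq\sigma}r^{(2-s)|\tau|}|x_\tau|^s .$$
The operator $x\mapsto(r(x_{\tau1}+x_{\tau2}))_\tau$ has norm at most $(2r^2)^{1-1/s}\le(2r^2)^{1/3}<1$. Summing its powers gives $\|M\|_*\le C\|m\|_*$.

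Appending a fixed word of length $i$ to the index is an operator of norm at most $r^{-i(2-s)/s}\le r^{-i/3}$. So by (2.2), the terms of (4.3) that contain $g$ have norm at most $C\|g\|_{L^s(B_\sigma)}$.

The gain comes from the fact that the map $(\tau,i)\mapsto\tau12^i$ is injective. With Hölder's inequality, this gives
$$\Big\|\Big(\frac1L\sum_{i=0}^{2L}M_{\tau12^i}\Big)_\tau\Big\|_*^s\le\frac CL\sum_{\tau\succeq\sigma}\sum_{i=0}^{2L}r^{(2-s)|\tau|}M_{\tau12^i}^s\le\frac CL\,r^{-(2-s)(2L+1)}\|M\|_*^s .$$
Inserting (4.4) for $j_{\tau1}$ into (4.3), we find
$$\|m\|_*\le C_L\|g\|_{L^s(B_\sigma)}+C\big(L^{-1}r^{-(2-s)(2L+1)}\big)^{1/s}\|m\|_* .$$
First choose $L\geq2$ large, with $C(2/L)^{1/2}\le1/2$. Then choose $s<2$ with $r^{-(2-s)(2L+1)}\le2$. Since $\|m\|_*<\infty$, the last term can be absorbed. In particular, for every $\sigma$,
$$M_\sigma\le Cb_\sigma,\qquad\text{where }b_\sigma=r^{(1-2/s)|\sigma|}\|g\|_{L^s(B_\sigma)}.$$
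This bounds the contribution of the walls $W_\tau$ to (4.1).

*Step 4: the two outer arcs.* We have $g_\sigma\le Cb_\sigma$ and $b_{\sigma2^i}\le r^{(1-2/s)i}b_\sigma$. So (4.4) gives $|j_\sigma|\le Cb_\sigma$ for every $\sigma$. By (4.2),
$$\int_{R_\sigma}|[u]|\le C\sum_{i\ge0}r^{|\sigma|+i}b_{\sigma2^i}\le Cr^{|\sigma|}b_\sigma .$$
The argument for $R'_\sigma$ is symmetric. ∎

**Corollary 4.3.** There are $\Lambda,\rho_0,C$ such that, for $u\in X_\infty$, $x\in\Gamma$ and $\rho\le\rho_0$,
$$\inf_b\|u-b\|_{L^2(B(x,\rho))}\le C\rho^{2-2/s}\|\nabla u\|_{L^s(B(x,\Lambda\rho))}, \tag{4.5}$$
$$\inf_b\|u-b\|_{L^2(D)}\le C\|\nabla u\|_{L^2(D)}. \tag{4.6}$$

*Proof.* It suffices to treat $u\in X_n$. Such a function lies in $BV(D)$, with variation measure $|\nabla u|\,dx+|[u]|\,ds|_G$. On a disc, or on $D$, the planar Sobolev–Poincaré inequality bounds $\inf_b\|u-b\|_2$ by a constant times the total variation.

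By Lemma 4.1(a), the edges meeting $B(x,\rho)$ belong to boundedly many sets $G^\sigma$ with $r^{|\sigma|}\asymp\rho$. So (4.1) gives (4.5). For (4.6), use (4.1) with $\sigma=\emptyset$, and use (4.2) for the edge $I$. ∎

**Proposition 4.4.** In the regular case, $X=X_\infty$.

*Proof.* By Proposition 3.2 and (4.6), every element of $X$ has the same gradient as some element of $X_\infty$. It remains to show that any $w\in X$ with $\nabla w=0$ is constant. Subtract a constant so that $w=0$ on $\Omega$.

Fix a wall. Choose a smooth $\varphi$ equal to $1$ near one tip and to $0$ near the other. Then $\varphi w\in X$, so some $v\in X_\infty$ satisfies $\nabla v=\nabla(\varphi w)=w\nabla\varphi$. This gradient vanishes near both tips. By (4.1), $[v]=0$ on the wall near both tips.

The functions $w$ and $v-\varphi w$ are locally constant on $\Omega\cup E$, so their jumps are constant along the wall. The jump of $v-\varphi w$ is $-[w]$ near one tip and $0$ near the other. Hence $[w]=0$ on every wall.

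Thus $w$ vanishes near $G$ and is locally constant on $D\setminus\Gamma$. By (T2), on almost every horizontal or vertical line, $w$ vanishes on each interval of $D\setminus\Gamma$ that has an endpoint on $\Gamma$. So $w$ is a.e. constant on each component of the intersection of such a line with $D$. Its distributional gradient in $D$ is therefore zero, and $w=0$. ∎

## 5. Smoothing near $\Gamma$, and proof of Theorem 1

### 5.1 The exceptional geometry

In the exceptional case, $\Gamma$ is a horizontal segment and $\mu$ is normalized length. The set $E$ consists of $U=D\setminus\operatorname{conv}K$ and of triangles $T_\sigma$ [AD, §5]. The base of $T_\sigma$ is the top edge of $Y_\sigma$, and its apex $p_\sigma$ lies on $\Gamma$. On $T_\sigma$ we have $\operatorname{dist}(x,\Gamma)\asymp|x-p_\sigma|$.

The space used in [AD] is
$$X^*=\{u\in\mathcal H:\ \text{the trace of }u|_U\text{ equals }u_\Gamma\text{ a.e. on }\Gamma\}.$$
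Here $u_\Gamma$ makes sense for all $u\in\mathcal H$, because almost every point has only one address. Applying (T2) to vertical segments shows that $X\subset X^*$.

The space $X^*$ imposes no condition in the triangles. It is stable under multiplication by smooth functions. It is also stable under truncation: for Lipschitz $\Psi$,
$$|\langle\Psi(u)\rangle_\sigma-\Psi(\langle u\rangle_\sigma)|\le C\|\nabla u\|_{L^2(Y_\sigma)}\to0\qquad(|\sigma|\to\infty).$$

Put $D_0=\Omega\cup U$ in the exceptional case. In the regular case put $D_0=D$ and $X^*=X$. In both cases, for some $s<2$ and all $u\in X^*$, $x\in\Gamma$ and small $\rho$,
$$\inf_b\|u-b\|_{L^2(B(x,\rho)\cap D_0)}\le C\rho^{2-2/s}\|\nabla u\|_{L^s(B(x,\Lambda\rho)\cap D_0)}. \tag{5.1}$$

Only the exceptional case needs proof. On $\Omega$,
$$u-\langle u\rangle_\emptyset=\sum_\sigma(u-\langle u\rangle_\sigma)\mathbf 1_{Y_\sigma}+\sum_{\sigma\ne\emptyset}(\langle u\rangle_\sigma-\langle u\rangle_{\sigma^-})\mathbf 1_{\Omega_\sigma}.$$
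By the Sobolev–Poincaré inequality in the cells and (2.3), this has $L^2$-norm at most $C\|\nabla u\|_{L^1(\Omega)}$. Since $r=1/2$, (2.3) also gives
$$\Big|\int u_\Gamma\,d\mu-\langle u\rangle_\emptyset\Big|\le\sum_{\sigma\neq\emptyset}2^{-|\sigma|}\delta_\sigma(u)\le C\|\nabla u\|_{L^1(\Omega)}.$$
By scaling, $u$ differs in $L^2(\Omega_\sigma)$ from the mean of $u_\Gamma$ on $\Gamma_\sigma$ by at most $C\|\nabla u\|_{L^1(\Omega_\sigma)}$.

Cover $B(x,\rho)\cap\Omega$ by boundedly many $\Omega_\sigma$ of size comparable to $\rho$. Since $u\in X^*$, the local trace and Sobolev–Poincaré inequalities in the Lipschitz set $U$ compare all the corresponding means, and $u$ on $B(x,\rho)\cap U$, with a single constant. This proves (5.1) with $s=1$.

### 5.2 Smoothing

Let $u\in X^*$ and put
$$\mathcal E(t)=\int_{N_t\cap D_0}|\nabla u|^2.$$
For small $\rho$, choose a maximal $\rho$-separated set $\{x_j\}\subset\Gamma$, and put $\Delta_j=B(x_j,3\rho)$. Choose $0\le\varphi_j\in C_c^\infty(\Delta_j)$ with $|\nabla\varphi_j|\le C/\rho$, such that $\chi=\sum\varphi_j$ is at most $1$ and equals $1$ on $N_\rho$. Let $c_j$ be the mean of $u$ on $\Delta_j\cap D_0$, a set of area comparable to $\rho^2$. Define
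$$P_\rho u=\sum_j\varphi_j(u-c_j),\qquad Q=\rho^{-2}\sum_j\int_{\Delta_j\cap D_0}|u-c_j|^2 .$$
By bounded overlap,
$$\rho^{-2}\|P_\rho u\|_{L^2(D_0)}^2+\|\nabla P_\rho u-\chi\nabla u\|^2_{L^2(D_0)}\le CQ. \tag{5.2}$$

Apply (5.1) to each $\Delta_j$. Split the integral on the right into its parts inside and outside $N_{\eta\rho}$, and use Hölder's inequality and (2.1). After enlarging $\Lambda$, we get, for $0<\eta\le1$,
$$Q\le C\big(\mathcal E(\Lambda\rho)-\mathcal E(\eta\rho)\big)+C\eta^\kappa\mathcal E(\eta\rho),\qquad\kappa=(2-d)(2/s-1)>0. \tag{5.3}$$
In particular $Q\le C\mathcal E(\Lambda\rho)$.

For large $n$, take $\rho=C_0r^n$ with $C_0>\operatorname{diam}K$. Then $\partial\Omega\setminus G_n\subset N_\rho$. So every element of $\mathcal H$ that is smooth on $N_\rho$ lies in $X_n$.

**Regular case.** The function $u^{(n)}=u-P_\rho u$ equals $\sum\varphi_jc_j$ on $N_\rho$. Hence $u^{(n)}\in X_n$, and
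$$\|u-u^{(n)}\|_{\mathcal H}^2\le C\mathcal E(Cr^n). \tag{5.4}$$

**Exceptional case.** Suppose $u$ is bounded. Define $m$ by $n\le4^m<4n$. We define a cutoff $\zeta$ on the triangles as follows.

* On $T_\sigma$ with $|\sigma|>m$, let $\zeta=0$.
* On $T_\sigma$ with $|\sigma|\le m$, write $y=\operatorname{dist}(x,\Gamma)$. Let $\zeta=0$ for $y\le3\rho$ and $\zeta=1$ for $y\ge2^{-n/2}$, with $\zeta$ affine in $\log y$ in between.

Each triangle of the second kind contributes at most $C/n$ to $\int|\nabla\zeta|^2$. Let $Z_n$ be the part of the triangles where $\zeta\ne1$. Then
$$\int|\nabla\zeta|^2+|Z_n|\le C(2^m/n+2^{-m}+2^{m-n})\le Cn^{-1/2}.$$

For each $\sigma$ choose $i(\sigma)$ with $|x_{i(\sigma)}-p_\sigma|\le\rho$. Put $\tilde u=u$ on $D_0$ and $\tilde u=c_{i(\sigma)}+\zeta(u-c_{i(\sigma)})$ on $T_\sigma$. Define
$$u^{(n)}=\tilde u-\sum_j\varphi_j(\tilde u-c_j).$$
This function is smooth on $N_\rho$, so it lies in $X_n$.

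If $T_\sigma$ meets $\Delta_j$, then $\tilde u=c_{i(\sigma)}$ on the intersection, and $|x_{i(\sigma)}-x_j|\le C\rho$. By (5.1),
$$|c_{i(\sigma)}-c_j|^2\le C\int_{B(x_j,C\rho)\cap D_0}|\nabla u|^2.$$
Summing over $j$ and using (5.2) gives $\|u^{(n)}-\tilde u\|_{\mathcal H}^2\le C\mathcal E(C\rho)$. Consequently
$$\|u-u^{(n)}\|_{\mathcal H}^2\le C\mathcal E(C2^{-n})+Cn^{-1/2}\|u\|_\infty^2+C\int_{Z_n}|\nabla u|^2. \tag{5.5}$$
The right side tends to zero. Bounded functions are dense in $X^*$ by truncation. So $X^*\subset X_\infty\subset X\subset X^*$, and the three spaces coincide.

In both cases, $u^{(n)}=u$ near $I$ for large $n$.

### 5.3 Proof of Theorem 1

We have shown that $X=X_\infty$ in all cases.

*Recovery sequences.* Let $v\in V(u_0)$, and take $v_n\in X_n$ converging to $v$ in $\mathcal H$. Take a smooth $\chi$ equal to $1$ near $\Gamma$ and to $0$ near $I$. For large $n$, the function $\chi v_n+(1-\chi)v$ lies in $V_n(u_0)$. It converges to $v$ in $\mathcal H$, and by (2.5) the energies converge.

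*Lower bound.* Suppose $v_n\rightharpoonup v$ in $L^2(D)$. Pass to a subsequence realizing the lower limit of the energies, which we may assume finite. This subsequence is bounded in $\mathcal H$ and lies in the closed affine space $V(u_0)$. So it converges weakly in $\mathcal H$, and $v\in V(u_0)$. By (2.5) and weak lower semicontinuity, $a(v,v)\le\liminf a_n(v_n,v_n)$.

*Solutions.* The forms $a$ and $a_n$ are uniformly coercive on $V(0)$. This is clear if $\beta>0$. In the regular case it follows from (4.6) and the zero trace on $I$. Lifting $u_0$ inside $Y$ and applying the Lax–Milgram theorem gives unique solutions, with
$$\|u\|_{\mathcal H}+\|u_n\|_{\mathcal H}\le CA,\qquad A:=\|f\|_2+\|u_0\|_{H^{1/2}}.$$
For $v\in V_n(u_0)$, put $w=u_n-v\in V_n(0)$. Then
$$a_n(w,w)=(a-a_n)(u,w)+a_n(u-v,w).$$
By (2.5), we obtain the Strang-type estimate
$$\|u_n-u\|_{\mathcal H}\le C\inf_{v\in V_n(u_0)}\|u-v\|_{\mathcal H}+C2^{-n/2}A. \tag{5.6}$$
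The right side tends to zero. ∎

## 6. Rates

**Lemma 6.1.** In all cases there is $\varepsilon>0$ such that the solution $u$ satisfies $\mathcal E(t)\le CA^2t^{2\varepsilon}$.

*Proof.* For small $\rho$, the function $v=\mathbf 1_{D_0}P_\rho u$ belongs to $V(0)$. By (5.2), $\|v\|_2\le C\rho A$ and $\|\nabla v\|_2\le CA$. Also, $v$ vanishes on all cells of some generation $k$ with $r^k\asymp\rho$. So (2.4) gives
$$\|v_\Gamma\|_{L^2(\mu)}\le C2^{-k/2}A\le C\rho^{d/2}A.$$
Testing the equation with $v$ yields $\int\nabla u\cdot\nabla v\le CA^2\rho^{d/2}$. By (5.2),
$$\mathcal E(\rho)\le C\,\mathcal E(\Lambda\rho)^{1/2}Q^{1/2}+CA^2\rho^{d/2}\le\tfrac14\mathcal E(\Lambda\rho)+CQ+CA^2\rho^{d/2}.$$
Insert (5.3) with a sufficiently small fixed $\eta$:
$$\mathcal E(\eta\rho)\le\tfrac12\mathcal E(\Lambda\rho)+C_1\big(\mathcal E(\Lambda\rho)-\mathcal E(\eta\rho)\big)+CA^2\rho^{d/2}.$$
Therefore
$$\mathcal E(\eta\rho)\le\frac{C_1+1/2}{C_1+1}\,\mathcal E(\Lambda\rho)+CA^2\rho^{d/2}.$$
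Iterating this inequality, starting from $\mathcal E\le CA^2$, proves the lemma. ∎

### Proof of Theorem 2

By (5.4), (5.6) and Lemma 6.1, the upper bounds hold with $q=\max(r^\varepsilon,2^{-1/2})$. Each $S_n$ is compact on $L^2(D)$, by Rellich's theorem in $\Omega^n$ and its exterior. So the norm limit $S$ is compact. The eigenvalue estimate follows from the min–max principle.

For the lower bound, take the cutoff $\chi$ of §5.2 with $\rho=cr^n$ and $c$ small. It equals $1$ on $\Gamma$. By Lemma 4.1(a), it vanishes on $\Gamma^n\cup I$. It satisfies $\|\chi\|_{\mathcal H}^2\le C2^n$. Testing both problems with $\chi$ gives
$$\alpha\Big|\int u_\Gamma\,d\mu\Big|=\Big|\int_D\nabla(u_n-u)\cdot\nabla\chi+\beta(u_n-u)\chi\Big|\le C2^{n/2}\|u_n-u\|_{\mathcal H}.$$

Finally, let $w\in V(0)$ solve
$$a(w,v)=\int v_\Gamma\,d\mu\qquad\text{for all }v\in V(0). \tag{6.1}$$
Then $w\ne0$, and $\int(Sw)_\Gamma\,d\mu=a(w,Sw)=\|w\|_2^2>0$. Taking $f=w$ gives the lower bound for the operator norm. ∎

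### Proof of Theorem 3

Since $X=X^*$, the solution satisfies $-\Delta u+\beta u=f$ in each $T_\sigma$, with homogeneous Neumann conditions.

*Operator norm.* We have $S\mathbf 1_{T_\sigma}=\beta^{-1}\mathbf 1_{T_\sigma}$ for every $\sigma$. The normalized indicators are orthonormal and $S_n$ is compact, so $\|S_n-S\|\ge1/\beta$. Equality holds because both operators lie between $0$ and $1/\beta$.

*Upper bound.* Normalize so that $\|f\|_\infty+\|u_0\|_\infty+\|u_0\|_{H^{1/2}}\le1$. Testing with $(\pm u-k)^+$, where $k=\max(1,1/\beta)$, gives $|u|\le k$.

The Neumann problem in a convex domain has $H^2$ regularity [G, §3.2]. Rescaling $T_\sigma$ to the fixed triangle $T=T_\emptyset$, we get $\|\nabla(u\circ F_\sigma)\|_{H^1(T)}\le C4^{-|\sigma|}$. Hence
$$\int_{T_\sigma}|\nabla u|^2\le C16^{-|\sigma|},\qquad\|\nabla u\|_{L^4(T_\sigma)}\le C.$$
Use the first estimate for $|\sigma|>m$. For $|\sigma|\le m$, use the second together with $|Z_n\cap T_\sigma|\le C2^{-n}$. This gives
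$$\int_{Z_n}|\nabla u|^2\le C8^{-m}+C2^{m-n/2}\le Cn^{-1/2}.$$
Now (5.5), (5.6) and Lemma 6.1 give $\|u_n-u\|_{\mathcal H}\le Cn^{-1/4}$.

*Lower bound.* Keep $n\le4^m<4n$. For $|\sigma|=m$, let $e_\sigma$ be the right edge of the cell $Y_{\sigma12^{n-m}}$. This edge lies on $\partial T_\sigma$ and is not in $G_n$. Write $J_\sigma(v)$ for the mean of $[v]$ on $e_\sigma$. Then $J_\sigma(u_n)=0$.

Let $\Pi_k$ be the horizontal strip spanned by the cells of generation $k$, and let $v\in\mathcal H$. Chaining through the cells shows that the mean on $e_\sigma$ of the trace of $v|_\Omega$ differs from $\langle v\rangle_\sigma$ by at most
$$C\sum_{k=m}^{n+1}\|\nabla v\|_{L^2(\Omega_\sigma\cap\Pi_k)}. \tag{6.2}$$
On the other side of $e_\sigma$, chain through the mutually similar trapezoids $T_\sigma\cap\Pi_k$. The mean on $e_\sigma$ of the trace of $v|_{T_\sigma}$ differs from the mean of $v$ on $T_\sigma\cap\Pi_{m+1}$ by at most the same sum, with $T_\sigma$ in place of $\Omega_\sigma$. By the Cauchy–Schwarz inequality,
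$$\sum_{|\sigma|=m}J_\sigma(v)^2\le C\big(4^m\|v\|_2^2+n\|\nabla v\|_2^2\big)\le Cn\|v\|^2_{\mathcal H}.$$
Taking $v=u-u_n$ gives
$$2^{-m}\sum_{|\sigma|=m}J_\sigma(u)^2\le C\sqrt n\,\|u-u_n\|_{\mathcal H}^2. \tag{6.3}$$

We compute the limit of the left side. For $v=u$, Minkowski's inequality and Lemma 6.1 bound the $\ell^2$-norm in $\sigma$ of (6.2) by
$$C\sum_{k\ge m}\mathcal E(C2^{-k})^{1/2}\longrightarrow0.$$
On $T_\sigma$, the maximum principle gives $|\beta u-f(p_\sigma)|\le\operatorname{osc}_{T_\sigma}f$, which tends to zero uniformly in $|\sigma|=m$. So $J_\sigma(u)=\langle u\rangle_\sigma-f(p_\sigma)/\beta+o(1)$, uniformly. By (2.4), the left side of (6.3) tends to $\|u_\Gamma-f/\beta\|^2_{L^2(\mu)}$. This proves the lower bound.

For $f=\beta$ and $u_0=1$, the solution is $u=1-\alpha w$, with $w$ as in (6.1). Since $\int w_\Gamma\,d\mu=a(w,w)>0$, the function $f-\beta u_\Gamma=\alpha\beta w_\Gamma$ is not zero. ∎

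## Appendix: (H) is realized for every $\theta$ and every $r\le r^\star_\theta$

Convexity gives $\overline Y\cap\overline Y_i=I_i$. By symmetry and self-similarity, (H) then follows from two conditions:

1. $\overline Y$ misses the four sets $K_{ij}$.
2. Every closed cell in $K_1$ lies in $\{x_1<0\}$.

For $\theta=0$ and $r\le1/2$, the first condition is clear from the heights of the cells. The second holds because, on $I_\sigma$ with $\sigma\succeq1$ and $|\sigma|=k$,
$$x_1\le-\beta_1+\beta_1(r+\dots+r^{k-1})+r^k<0.$$

For $\theta>0$, fix $\beta_1$ and let $\beta_2\to\infty$. Then $K/\beta_2$ converges in the Hausdorff metric to the binary tree of line segments studied in [MF]. For $r\le r_\theta^\star$, the tips of the left half of that tree lie in $\{x_1\le0\}$, and its trunk misses the second-generation subtrees. The latter fact gives condition 1 for large $\beta_2$. The former gives $\Gamma_1\subset\{x_1\le0\}$, because changing $\beta_1,\beta_2$ changes $\Gamma$ only by a dilation and a vertical translation.

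Each branching point of the limit tree is interior to the convex hull of its three incident branches. So, for large $\beta_2$, the sets $\overline Y_1$ and $\overline Y_2$ lie in the interior of $\operatorname{conv}K$. By self-similarity, every closed cell of $K_1$ other than $\overline Y_1$ is interior to $\operatorname{conv}K_1$. Also $\overline Y_1\subset\{x_1<0\}$ for large $\beta_2$. Hence the maximum of $x_1$ on $K_1$ is attained on $\overline Y_1\cup\Gamma_1$ and is at most $0$. Condition 2 follows.
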